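# A short proof of Ito's Cartan criterion for C\*-algebras of rational maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R$ be a rational function of degree at least two, and let $X\neq\emptyset$ be its Julia set, its Fatou set or the Riemann sphere. Ito proved that $C_0(X)$ is a Cartan subalgebra of the Kajiwara–Watatani algebra $\mathcal O_R(X)$ if and only if $X$ contains no branch point of $R$. We give a short proof. Necessity follows from one algebraic identity and needs no concrete model of $\mathcal O_R(X)$. It also shows that a branch point prevents $C_0(X)$ from being Cartan in any C\*-algebra containing $\mathcal O_R(X)$. Sufficiency follows from one computation of diagonal matrix entries and a partition of unity.

## 1. Introduction

Let $A$ be an abelian C\*-subalgebra of a C\*-algebra $B$. An element $n\in B$ is a *normalizer* if $nAn^*\cup n^*An\subseteq A$, and $A$ is *regular* if the normalizers generate $B$. Normalizers are closed under products and adjoints, so regularity means that their linear span is dense. Following Renault [Re], $A$ is a *Cartan subalgebra* if it contains an approximate unit of $B$, is maximal abelian, is regular, and is the range of a faithful conditional expectation.

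**Theorem.** *Let $R$ be a rational function of degree $d\ge2$, and let $X\ne\emptyset$ be its Julia set, its Fatou set or the Riemann sphere. Put $A=C_0(X)$ and $\mathcal O=\mathcal O_R(X)$.*

**(a)** *If $X$ contains a branch point of $R$, then $A$ is not a Cartan subalgebra of $\mathcal O$, or of any C\*-algebra containing $\mathcal O$.*

**(b)** *In all cases, $A$ contains an approximate unit of $\mathcal O$, is maximal abelian in $\mathcal O$, and is the range of a faithful conditional expectation on $\mathcal O$.*

**(c)** *If $X$ contains no branch point of $R$, then $A$ is regular in $\mathcal O$.*

*In particular, $A$ is a Cartan subalgebra of $\mathcal O$ if and only if $X$ contains no branch point of $R$, and regularity is the only axiom that can fail.*

### Previous results

Kajiwara and Watatani introduced $\mathcal O_R(X)$ in [KW1] and proved maximal abelianness for the Julia set in [KW2]. The theorem above, apart from the assertion about larger algebras in (a), is due to Ito [I1]. He later treated iterated function systems by a similar matrix method [I2].

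For local homeomorphisms, maximal abelianness and the Cartan property are governed by topological freeness; see Carlsen–Silvestrov [CS] and Bardadyn–Kwaśniewski–Lebedev [BKL, Theorem A and the discussion after it]. This gives another proof of sufficiency, which identifies the algebra with a Deaconu–Renault groupoid algebra and then applies Renault's theory. For necessity, Ito's is the only earlier proof I know.

### What is new

Ito's proof has three main stages (section numbers refer to the arXiv version).

1. He represents the algebra by matrices and describes the subspaces spanned by words of each bidegree $(j,k)$ as function spaces on the fibre products $\{(x,y):R^jx=R^ky\}$ (§§5.1–5.6).
2. He proves that this representation is faithful, using a second representation in a tensor product with $C^*(\mathbb Z)$ and comparing Fourier coefficients (§§2.4–2.5, 5.7–5.8).
3. He characterizes the normalizers by their matrices and studies the continuous extensions of their entries to branch points (§6).

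We replace stage 3 by Lemma 2, which applies a conditional expectation to the identity
$$s\,(n^*an)\,n^*=(sn^*)\,(a\,nn^*).$$
This makes necessity independent of stages 1 and 2. It uses no Hilbert space representation, uniqueness theorem, maximal abelianness or description of the normalizers. It also gives the stronger form of (a). That form is not a formal consequence of Ito's statement, because the Cartan property need not pass to intermediate algebras [BEFPR, §5].

For (b) we keep Ito's representation, his check of its covariance, and his idea of taking the diagonal. All of these are proved below. The simplification is that one formula for the diagonal of a word yields both the expectation and the faithfulness of the representation. For (c) it is enough to look at the generators. The fibre products, the second representation and the Fourier coefficients are therefore not needed, and no groupoid theory takes their place.

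Beyond their construction, the only result about Cuntz–Pimsner algebras that we use is the gauge-invariant uniqueness theorem. Ito also uses it, and we need it only for (b).

## 2. Definitions and local generators

Write $R^k$ for the $k$-th iterate of $R$ and $e(x)$ for the local degree of $R$ at $x$. The branch points are the finitely many points with $e(x)>1$. The space $X$ is locally compact, has no isolated points, and satisfies $R^{-1}(X)=X$ [CG, Chapter III]. In particular $R\colon X\to X$ is proper, so $a\circ R\in A$ for all $a\in A$.

The Kajiwara–Watatani correspondence [KW1] is $E=C_0(X)$ with
$$\varphi(a)f=af,\qquad f\cdot a=(a\circ R)f,\qquad \langle f,g\rangle(y)=\sum_{Rx=y}e(x)\overline{f(x)}g(x).$$
Its norm satisfies $\|f\|_\infty\le\|f\|_E\le\sqrt d\,\|f\|_\infty$, and the left action $\varphi$ is injective. Let $\mathcal K(E)$ be the closed span of the operators $\theta_{f,g}\colon h\mapsto f\cdot\langle g,h\rangle$.

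By definition, $\mathcal O$ is the Cuntz–Pimsner algebra of $E$ (see [Ka]). It is generated by a copy of $A$ and elements $S_f$, linear in $f\in E$, and is universal for the relations
$$aS_f=S_{af},\qquad S_fa=(a\circ R)S_f,\qquad S_f^*S_g=\langle f,g\rangle, \tag{1}$$
$$a=\psi_S(\varphi(a))\quad\text{whenever }\varphi(a)\in\mathcal K(E). \tag{2}$$
Here $\psi_S$ is the $*$-homomorphism on $\mathcal K(E)$ with $\psi_S(\theta_{f,g})=S_fS_g^*$; it exists for every family satisfying (1). Note that $\|S_f\|\le\sqrt d\,\|f\|_\infty$.

For $z\in\mathbb T$, the gauge automorphism $\gamma_z$ fixes $A$ and sends $S_f$ to $zS_f$. We use the following form of [Ka, Theorem 6.4], obtained by applying that theorem to $\mathcal O/I$.

**Gauge-invariant uniqueness.** *If a closed two-sided ideal $I\subseteq\mathcal O$ is invariant under every $\gamma_z$ and $I\cap A=0$, then $I=0$.*

Call $u\in C_c(X)$ *local* if $R$ is injective on $\operatorname{supp}u$ and has no branch point there. Every non-branch point has an open neighbourhood on which $R$ is injective and unbranched. All functions in $C_c(X)$ supported in such a neighbourhood are local.

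**Lemma 1.** *If $u$ is local, then $S_uS_u^*=|u|^2$ and $S_u$ is a normalizer of $A$.*

*Proof.* For $g\in E$ and $x\in X$,
$$(\theta_{u,u}g)(x)=u(x)\sum_{Rx'=Rx}e(x')\overline{u(x')}g(x')=|u(x)|^2g(x).$$
Thus $\theta_{u,u}=\varphi(|u|^2)$, and (2) gives $S_uS_u^*=|u|^2$. For $a\in A$, (1) now gives $S_uaS_u^*=(a\circ R)|u|^2\in A$ and $S_u^*aS_u=\langle u,au\rangle\in A$. ∎

## 3. Necessity

The next lemma is in the spirit of Kumjian's observation [Ku] that a normalizer induces a partial homeomorphism of $X$, but it does not use that result. Its proof works for any proper continuous self-map $R$ of a locally compact Hausdorff space $X$.

**Lemma 2.** *Let $A=C_0(X)$ be a regular subalgebra of a C\*-algebra $B$, containing an approximate unit of $B$, and let $P\colon B\to A$ be a conditional expectation. Suppose that $s\in B$ satisfies $sa=(a\circ R)s$ for all $a\in A$. If $c\in X$ and $P(ss^*)(c)\neq0$, then $R$ is injective on a neighbourhood of $c$ in $X$.*

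*Proof.* The continuous conjugate-linear functional $b\mapsto P(sb^*)(c)$ is nonzero at $s$. By regularity it is nonzero at some normalizer $n$. Put $h=P(sn^*)$, so that $U=\{x:h(x)\ne0\}$ is an open neighbourhood of $c$.

If $(u_\lambda)\subseteq A$ is an approximate unit of $B$, then $nn^*=\lim nu_\lambda n^*\in A$. The Cauchy–Schwarz inequality for the positive functionals $P(\cdot)(x)$ gives $|h|^2\le P(ss^*)\,nn^*$. Hence $nn^*>0$ on $U$.

For $a\in A$ we have $n^*an\in A$, so
$$\big((n^*an)\circ R\big)\,sn^*=s\,(n^*an)\,n^*=sn^*\,(a\,nn^*).$$
Apply the $A$-bimodule map $P$ and divide by $h$ on $U$. This gives
$$(n^*an)(Rx)=a(x)\,(nn^*)(x)\qquad(a\in A,\ x\in U). \tag{3}$$
Given distinct $x,x'\in U$, choose $a\in A$ with $a(x)=1$ and $a(x')=0$. By (3), the function $n^*an$ is nonzero at $Rx$ and zero at $Rx'$. Therefore $Rx\neq Rx'$. ∎

**Proof of (a).** Suppose that $A$ is Cartan in some $B\supseteq\mathcal O$, with conditional expectation $P$. We first show that
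$$P(S_fS_f^*)=|f|^2\qquad(f\in E). \tag{4}$$
If $x\in X$ is not a branch point, choose a local $u$ with $u(x)=1$. Then $uf$ is local, so Lemma 1 gives
$$u\,S_fS_f^*\,\bar u=S_{uf}S_{uf}^*=|uf|^2.$$
Applying $P$ and evaluating at $x$ proves (4) at $x$. The non-branch points are dense in $X$, so (4) holds everywhere by continuity.

Now let $c\in X$ be a branch point, and choose $f\in E$ with $f(c)=1$. By (1) and (4), Lemma 2 applies to $s=S_f$. Hence $R$ is injective on $W\cap X$ for some neighbourhood $W$ of $c$ in the sphere.

In local coordinates at $c$ and $Rc$, however, $R$ is $z\mapsto z^{e(c)}$ with $e(c)\geq2$. So every $y\ne Rc$ close enough to $Rc$ has at least two preimages in $W$. Since $Rc$ is not isolated in $X$, we can take $y\in X$. These preimages then lie in $W\cap X$, a contradiction. ∎

## 4. Sufficiency

**Proof of (b).**

*Approximate unit.* Let $(u_\lambda)$ be an approximate unit of $A$ with $0\le u_\lambda\le1$. Both $u_\lambda$ and $u_\lambda\circ R$ tend to $1$ uniformly on compact subsets of $X$. Hence
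$$u_\lambda S_f=S_{u_\lambda f}\to S_f,\qquad S_fu_\lambda=S_{(u_\lambda\circ R)f}\to S_f.$$
Since $A$ and the $S_f$ generate $\mathcal O$, the net $(u_\lambda)$ is an approximate unit of $\mathcal O$.

*A representation.* The grand orbit of $x\in X$ is the countable set $\bigcup_{j,k\ge0}R^{-j}(R^kx)$. Remove from $X$ the grand orbits of all branch points and all periodic points, and call the remaining set $Y$. Since $d\ge2$, there are only countably many periodic points, so $X\setminus Y$ is countable. As $X$ has no isolated points, $Y$ is dense by Baire's theorem. By construction,
$$R^{-1}(Y)=Y,\qquad e=1\text{ on }Y,\qquad R^jy\ne R^ky\quad(y\in Y,\ j\neq k).$$

Let $(\delta_y)$ be the standard basis of $\ell^2(Y)$, and let the inner product $(\cdot\mid\cdot)$ be linear in the second variable. Write $M_a$ for multiplication by $a$, and put $V\xi=\xi\circ R$. Then $\|V\xi\|^2=d\|\xi\|^2$ and
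$$V\delta_y=\sum_{Rx=y}\delta_x,\qquad V^*\delta_y=\delta_{Ry}.$$
It follows that $VM_a=M_{a\circ R}V$ and $V^*M_{\bar fg}V=M_{\langle f,g\rangle}$. So the operators $M_a$ and $T_f=M_fV$ satisfy (1).

To check (2), note that $\psi_T(\theta)T_f=T_{\theta f}$ for all $\theta\in\mathcal K(E)$. This holds for $\theta=\theta_{g,h}$ by (1), and in general by linearity and continuity. Thus, if $\varphi(a)\in\mathcal K(E)$, the operators $\psi_T(\varphi(a))$ and $M_a$ agree on the range of every $T_f$. Each $\delta_x$ lies in such a range: $\delta_x=T_f\delta_{Rx}$ if $f$ is $1$ at $x$ and $0$ on the rest of the finite set $R^{-1}(Rx)$. So (2) holds.

We obtain a representation $\pi$ of $\mathcal O$ with $\pi(a)=M_a$ and $\pi(S_f)=M_fV$. It is injective on $A$ because $Y$ is dense.

*The diagonal of a word.* By (1), $\mathcal O$ is the closed linear span of $A$ and the words
$$w=S_{f_1}\cdots S_{f_j}\,(S_{g_1}\cdots S_{g_k})^*,\qquad j,k\geq 0,\quad j+k\ge1.$$
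Put $f=\prod_{i=1}^j(f_i\circ R^{i-1})$ and $g=\prod_{i=1}^k(g_i\circ R^{i-1})$, with empty products equal to $1$. Then $\pi(w)=M_fV^jV^{*k}M_{\bar g}$. For $y\in Y$ we therefore have
$$(\delta_y\mid\pi(w)\delta_y)=f(y)\overline{g(y)}\,(\delta_{R^jy}\mid\delta_{R^ky})=
\begin{cases}f(y)\overline{g(y)},&j=k,\\ 0,&j\ne k.\end{cases} \tag{5}$$
In both cases the diagonal of $\pi(w)$ is the restriction to $Y$ of a function in $A$.

Taking the diagonal is a linear contraction into $\ell^\infty(Y)$. Restriction $A\to\ell^\infty(Y)$ is isometric, so it has closed range. Hence for every $b\in\mathcal O$ there is a unique $P(b)\in A$ with
$$P(b)(y)=(\delta_y\mid\pi(b)\delta_y)\qquad(y\in Y).$$
This formula shows that $P$ is a positive contractive $A$-bimodule map that fixes $A$ pointwise. So $P$ is a conditional expectation onto $A$.

*Faithfulness.* Since $P(b^*b)(y)=\|\pi(b)\delta_y\|^2$ for $y\in Y$, we have
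$$\ker\pi=\{b\in\mathcal O:P(b^*b)=0\}. \tag{6}$$
Since $\gamma_z(w)=z^{j-k}w$, formula (5) gives $P\circ\gamma_z=P$. By (6), the ideal $\ker\pi$ is therefore gauge-invariant. It meets $A$ trivially, so it is zero by gauge-invariant uniqueness. Thus $\pi$ is faithful, and by (6) so is $P$.

*Maximal abelianness.* If $b\in\mathcal O$ commutes with $A$, then
$$\big(a(x)-a(y)\big)\,(\delta_x\mid\pi(b)\delta_y)=0\qquad(a\in A,\ x,y\in Y).$$
Since $A$ separates points, $\pi(b)$ is diagonal. Hence $\pi(b)=\pi(P(b))$, and so $b=P(b)\in A$. ∎

**Proof of (c).** If $X$ contains no branch point, a partition of unity writes each $f\in C_c(X)$ as a finite sum of local functions. By Lemma 1, $S_f$ is then a finite sum of normalizers. The elements of $A$ are also normalizers, and $C_c(X)$ is dense in $E$. So the normalizers generate $\mathcal O$. ∎

This completes the proof of the theorem.
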